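# Beyond Select and Permute: Better Online Algorithms for Total Weighted Completion Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The Select-and-Permute theorem of Khuller, Li, Sturmfels, Sun and Venkat converts two offline approximation algorithms into a $(2\alpha\beta+\gamma)$-competitive online algorithm for total weighted completion time. We improve the theorem and each of its applications.

- With the same subroutines, we obtain the ratio $\alpha\beta+\gamma+1$.
- With exact offline optimization, we obtain $(3+\sqrt5)/2<2.619$ deterministically and $2.102$ with randomization. This covers concurrent open shop, coflows, unrelated machines and polytope scheduling. The best previous ratios were $3$ and $2.443$.
- In deterministic polynomial time, we obtain $4+\varepsilon$ for concurrent open shop (previously $10$), $5+\varepsilon$ for concurrent clusters (previously $19$), $5.45$ for coflows (previously $12$), and $e+\varepsilon$ for polytope scheduling (previously $4+\varepsilon$).

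## 1. Model and results

### 1.1 Model

Each job $j$ has a release time $r_j\ge0$ and a weight $w_j>0$. All its data are revealed at time $r_j$. The objective is to minimize $\sum_j w_jC_j$, where $C_j$ is the completion time of $j$. As in [1], every job needs at least one unit of time. Randomized ratios are against an oblivious adversary. None of our bounds has an additive term.

We consider three environments.

**(M) Non-preemptive machines.** A job is a set of tasks, which may run concurrently. It completes when all its tasks do. Each task runs without interruption on one machine, for a machine-dependent and possibly infinite time. There are three main special cases.

- *Unrelated machines:* each job has one task.
- *Concurrent open shop:* each task has a designated machine.
- *Concurrent clusters:* each task has a designated cluster of identical machines.

**(C) Coflows.** A job is a set of data units, each with an input port and an output port. Release times are integers. In each slot $[t,t+1)$ with $t$ an integer, the transmitted units must form a matching on the ports.

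**(F) Preemptive scheduling over a polytope.** A job is a set of tasks $x$ with sizes $p_x$. At every moment, the vector of task processing rates must lie in a downward-closed polytope $\mathcal P$. The algorithm knows the restriction of $\mathcal P$ to the released tasks. For polynomial-time claims we assume a separation oracle.

With one task per job, (F) is *polytope scheduling* [8], which includes preemptive unrelated machines. The version with groups of tasks [9] also includes preemptive concurrent open shop and coflows with divisible bandwidth.

A **plan** for a job set $S$ is a schedule of $S$ that starts at time $0$ and ignores release times. We write $c_j$ for its completion times and call $\max_j c_j$ its *length*.

### 1.2 Previous results

In the *minimum unscheduled weight problem* (MUWP), we are given a job set $R$ and a deadline $D$. We seek a set $S\subseteq R$ that has a plan of length at most $D$ and minimizes $w(R\setminus S)$. An $(\alpha,\beta)$-approximation, with $\alpha,\beta\ge1$, may use length $\alpha D$ and leave $\beta$ times the optimal weight unscheduled.

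Khuller et al. [1], building on [4, 5, 6], assume the following.

> **(H)** We have an $(\alpha,\beta)$-approximation for MUWP. We also have a $\gamma$-approximation for weighted completion time without release times, whose plan for the selected set still has length at most $\alpha D$.

They prove the ratio $2\alpha\beta+\gamma$, and the randomized ratio $\alpha\beta/\ln2+\gamma$, both with an additive term $\alpha\sum_jw_j$.

Bienkowski, Kraska and Liu [2] prove the ratios $3$ and $1+1/\ln2<2.443$, with no restriction on running time, for all "0-resettable" problems. This class contains the environments above. Their bounds are reported as the best known for unrelated machines in the October 2026 paper of Jäger, Lindermayr and Zondervan [3].

That paper gives polynomial-time ratios $3+\varepsilon$ for preemptive unrelated machines and $4+\varepsilon$ for polytope scheduling, using an algorithm that does not need to know job sizes. I know of no later improvement of the polynomial-time online ratios in [1]. For some classical machine environments, the schemes of [15] approach the optimal competitive ratio without giving its value.

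### 1.3 New results

**Theorem 1 (the same subroutines).** Under (H), there is a deterministic $(\alpha\beta+\gamma+1)$-competitive algorithm. There is also a randomized algorithm with ratio
$$\frac{\alpha\beta}{\ln(1+\alpha\beta)}+\gamma .$$

Both bounds strictly improve those of [1] whenever $\alpha\beta>1$. The next theorem improves the case of exact optimization.

**Theorem 2 (exact optimization).** In each of (M), (C) and (F), there is a deterministic algorithm with ratio $(3+\sqrt5)/2$ and a randomized algorithm with ratio less than $2.102$. They run in exponential time. In (M) with a fixed number of machines, they can be implemented in polynomial time at a loss of a factor $1+\varepsilon$.

**Theorem 3 (polynomial time).** For every $\varepsilon>0$, there are deterministic polynomial-time algorithms with the following ratios:

- (a) $e+\varepsilon$ in environment (F);
- (b) $4+\varepsilon$ for non-preemptive concurrent open shop, and $5+\varepsilon$ for concurrent clusters;
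- (c) $3+\sqrt6+\varepsilon$ for coflows.

In the table, a pair means deterministic / randomized. A single number is deterministic.

| Problem | Time | Best previous | This paper |
|---|---|---|---|
| (M), (C), (F), including unrelated machines | exponential | 3 / 2.443 [1, 2] | **2.619 / 2.102** |
| Concurrent open shop, fixed number of machines | polynomial | $3+\varepsilon$ / 2.443 [1] | **2.619 / 2.102** |
| Concurrent open shop | polynomial | 10 / 7.78 [1] | **4 + ε** |
| Concurrent clusters | polynomial | 19 / 14.55 [1] | **5 + ε** |
| Coflows | polynomial | 12 / 9.78 [1] | **5.45** |
| Preemptive unrelated machines | polynomial | $3+\varepsilon$ [3] | **e + ε** |
| Polytope scheduling | polynomial | $4+\varepsilon$ [3] | **e + ε** |

**Borrowed ideas.** Geometric phases come from Hall et al. [4], and their random shifting from Chakrabarti et al. [5]. Phase objectives with rejection penalties appear in [7, 2]. Section 5 uses the linear relaxation of MUWP from [6, 1], the device of delaying long tasks [10], and greedy list scheduling of coflows as in [13].

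## 2. Preliminaries

Fix an optimal offline schedule with completion times $s_j$, and let $\mathrm{OPT}=\sum_jw_js_j$. Then $s_j\ge\max(r_j,1)$. Restricting this schedule to any set of jobs gives a plan with $c_j\le s_j$. We write $x_+=\max(x,0)$.

The algorithms for Theorems 1 and 2 work in phases. For a base $b>1$, phase $k\in\mathbb Z$ starts at
$$\tau_k=b^{k+u}.$$
The deterministic algorithms take $u=0$. The randomized ones draw $u$ uniformly from $[0,1)$. We allow exact arithmetic with these numbers.

Let $R_k$ be the set of jobs released by $\tau_k$ and not selected in an earlier phase. Phase $k$ selects a set $S_k\subseteq R_k$ and executes a plan for it within $[\tau_k,\tau_{k+1}]$. If job $j$ is selected in phase $f_j$, then
$$C_j=\tau_{f_j}+c_j .$$

In environment (C), we start phase $k$ at $\lfloor\tau_k\rfloor$ instead. The set $R_k$ is already known then, because release times are integers. The plan has integer length, so it ends by $\lfloor\tau_{k+1}\rfloor$. This change only decreases completion times, and we ignore it below.

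For $x>0$, let $\langle x\rangle$ be the least $\tau_k$ with $\tau_k\ge x$, and put $\langle0\rangle=0$. For uniform $u$ and $x>0$, the value $\log_b(\langle x\rangle/x)$ is uniform on $[0,1)$. Hence
$$\langle x\rangle\le bx,\qquad \mathbb E\langle x\rangle=\frac{b-1}{\ln b}\,x. \tag{1}$$

## 3. Proof of Theorem 1

The factor $\beta$ is lost only on jobs that have already been released. We compensate by giving the MUWP algorithm a deadline that is $\beta$ times larger.

**Algorithm.** Set $b=1+\alpha\beta$, and skip all phases with $\beta\tau_k<1$. In phase $k$, select $S_k$ by running the MUWP algorithm on $R_k$ with deadline $\beta\tau_k$. Schedule $S_k$ with the $\gamma$-approximation. The plan fits, since $\alpha\beta\tau_k=\tau_{k+1}-\tau_k$.

**Analysis.** The jobs of $R_k$ with $s_j\le\beta\tau_k$ form a feasible MUWP solution. Therefore
$$w\{j:f_j>k\}\le w\{j:r_j>\tau_k\}+\beta\,w\{j:r_j\le\tau_k<s_j/\beta\}. \tag{2}$$
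This also holds for skipped phases, because $s_j\ge1$ and $\beta\ge1$. The right side is zero for large $k$, so every job is eventually selected.

Multiply (2) by $\tau_{k+1}-\tau_k$ and sum over $k\in\mathbb Z$:
$$\sum_jw_j\tau_{f_j}\le\sum_jw_j\Big[\langle r_j\rangle+\beta\big(\langle s_j/\beta\rangle-\langle r_j\rangle\big)_+\Big].$$
If $r_j\ge s_j/\beta$, the bracket equals $\langle r_j\rangle$. Otherwise it is at most $\beta\langle s_j/\beta\rangle$. In both cases, (1) bounds it by $bs_j$ and bounds its expectation by $s_j(b-1)/\ln b$.

The $\gamma$-approximation gives $\sum_{j\in S_k}w_jc_j\le\gamma\sum_{j\in S_k}w_js_j$. The sets $S_k$ partition the jobs, so $\sum_jw_jc_j\le\gamma\,\mathrm{OPT}$. The two ratios are therefore $b+\gamma$ and $(b-1)/\ln b+\gamma$. ∎

This proof uses only restriction and concatenation of schedules, so it applies to any environment with these two operations.

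## 4. Proof of Theorem 2

There are two ingredients. First, recently released jobs can be moved to the front of an optimal schedule, which compensates them for waiting through a long phase. Second, a suitable rejection penalty makes the comparison with the optimum telescope, job by job.

### 4.1 Rotating the optimal schedule

**Lemma 4.** Let $0<a\le z$. In (M), (C) and (F), every job set $T$ has a plan with
$$c_j\le\begin{cases}s_j-a&\text{if }r_j>a\text{ and }s_j\le z,\\ \max(s_j,z)&\text{otherwise.}\end{cases}$$

*Proof.* Restrict the optimal schedule to $T$, and let $N$ be the set of jobs in the first case. If $N$ is empty, this restriction suffices.

In (M), keep the assignment of tasks to machines. On each machine, first run the tasks of $N$ in order of $s_j$, and then the other tasks in order of $s_j$, without idle time. Consider a task of job $j$ together with its predecessors in this order.

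- If $j\in N$, the optimal schedule ran all these tasks on this machine within $[a,s_j]$.
- Otherwise, it ran them within $[0,\max(s_j,z)]$.

Their total length therefore satisfies the claimed bound.

In (F), execute the portion $[a,z]$ of the schedule first, then the portion $[0,a]$, and then the rest. Jobs of $N$ finish $a$ time units earlier. All work originally done by time $z$ is still done by time $z$, and later work does not move.

In (C), do the same with $\lceil a\rceil$ and $\lfloor z\rfloor$. This is valid because every $j\in N$ has $\lceil a\rceil\le r_j<s_j\le\lfloor z\rfloor$. ∎

### 4.2 The algorithm

Choose parameters with
$$1\le\lambda\le\eta\le b,\qquad b=1+\lambda,$$
and define the penalty
$$P_k=\tau_{k+1}+\eta\tau_k .$$

Skip all phases with $\lambda\tau_k<1$. In phase $k$, choose a set $S_k\subseteq R_k$ and a plan for it of length at most $\lambda\tau_k$ so as to minimize
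$$\sum_{j\in S_k}w_j(\tau_k+c_j)+P_k\,w(R_k\setminus S_k). \tag{3}$$
Execute this plan. It ends by $\tau_k+\lambda\tau_k=\tau_{k+1}$.

For the analysis, let $\kappa_j$ be the least $k$ with $\tau_k\ge\max(r_j,s_j/\lambda)$. Phase $\kappa_j$ is not skipped, because $s_j\ge1$. Put $x_j=\tau_{\kappa_j-1}$ and
$$G_j=\begin{cases}bx_j+s_j-x_j&\text{if }r_j>x_j\text{ and }s_j\le\eta x_j,\\ bx_j+\max(s_j,\eta x_j)&\text{otherwise.}\end{cases} \tag{4}$$

**Lemma 5.** For every shift $u$, we have $\sum_jw_jC_j\le\sum_jw_jG_j$.

*Proof.* We consider only phases that are not skipped. In phase $k$, let
$$T_k=\{j\in R_k:\kappa_j\le k\}.$$
Apply Lemma 4 to $T_k$ with $a=\tau_{k-1}$ and $z=\eta\tau_{k-1}$. Every $j\in T_k$ has $s_j\le\lambda\tau_k$, and $z\le\tau_k\le\lambda\tau_k$. The resulting plan is thus a candidate in (3).

In this candidate, a job with $\kappa_j=k$ has $\tau_k+c_j\le G_j$. A job with $\kappa_j<k$ has $s_j\le\lambda\tau_{k-1}\le z$, and hence $\tau_k+c_j\le\tau_k+z=P_{k-1}$. So the minimum of (3) is at most $\sum_{j\in R_k}w_jB_{jk}$, where
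$$B_{jk}=\begin{cases}P_k&k<\kappa_j,\\ G_j&k=\kappa_j,\\ P_{k-1}&k>\kappa_j.\end{cases}$$

Suppose that $k>\max_j\kappa_j$ and $R_k\neq\emptyset$. Then this upper bound is $P_{k-1}w(R_k)<P_kw(R_k)$, so the algorithm selects at least one job. Thus every job is eventually selected.

Define $A_{jk}=P_k$ for $k<f_j$, and $A_{jk}=C_j$ for $k=f_j$. The minimum of (3) equals $\sum_{j\in R_k}w_jA_{jk}$. Summing the comparison over all phases gives
$$\sum_jw_j\Delta_j\le0,\qquad\text{where }\ \Delta_j=\sum_{k:\,j\in R_k}(A_{jk}-B_{jk}).$$

It remains to show that $\Delta_j\ge C_j-G_j$. All terms with $k<\min(f_j,\kappa_j)$ vanish.

If $f_j\ge\kappa_j$, then $j\in R_k$ for $\kappa_j\le k\le f_j$, and
$$\Delta_j=C_j+\sum_{k=\kappa_j}^{f_j-1}P_k-G_j-\sum_{k=\kappa_j+1}^{f_j}P_{k-1}=C_j-G_j .$$

If $f_j<\kappa_j$, then $\Delta_j=C_j-P_{f_j}$. Here $r_j\le\tau_{f_j}\le x_j$, so the second case of (4) applies. It gives
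$$G_j\ge(b+\eta)x_j=P_{\kappa_j-1}\ge P_{f_j}.$$
Again $\Delta_j\ge C_j-G_j$. ∎

### 4.3 The deterministic ratio

Take $\eta=\lambda$. In the first case of (4), we have $x_j<r_j\le s_j$, so
$$G_j=s_j+\lambda x_j\le(1+\lambda)s_j .$$

In the second case, we claim that $s_j>\lambda x_j$. If $r_j>x_j$, this holds because the first case fails. If $r_j\le x_j$, it follows from the minimality of $\kappa_j$. Therefore
$$G_j=bx_j+s_j\le(2+1/\lambda)s_j .$$

For $\lambda=(1+\sqrt5)/2$, both coefficients equal $(3+\sqrt5)/2$. Lemma 5 gives the deterministic bound.

### 4.4 The randomized ratio

Fix a job $j$ and measure time in units of $s_j$. Write $r=r_j\le1$, $x=x_j$ and $\mu=\max(r,1/\lambda)$. Then $x$ has density $1/(x\ln b)$ on $[\mu/b,\mu)$, and $\mathbb E[bx]=\lambda\mu/\ln b$.

*Case $r\ge1/\lambda$.* Here $x<r$ always holds, so
$$G_j=1+bx-x\,\mathbf 1[x\ge1/\eta].$$
Since $r/b\le1/\eta\le r$,
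$$(\mathbb EG_j-1)\ln b=\lambda r-\Big(r-\frac1\eta\Big)\le\lambda-1+\frac1\eta .$$

*Case $r<1/\lambda$.* Both cases of (4) satisfy $G_j\le1+bx+(\eta x-1)_+$. Hence
$$(\mathbb EG_j-1)\ln b\le1+\int_{1/\eta}^{1/\lambda}\frac{\eta x-1}{x}\,dx=\frac\eta\lambda-\ln\frac\eta\lambda .$$

Take $\lambda=1.7$, $\eta=2.55$ and $b=2.7$. The two right-hand sides are less than $1.09216$ and $1.09454$, respectively, and $\ln2.7>0.99325$. By Lemma 5, the expected ratio is at most
$$1+\frac{1.09454}{0.99325}<2.102 .$$

### 4.5 Running time

The number of phases is polynomial. We have $\max_j\kappa_j=O(1+\log\max_js_j)$, and each later phase selects at least one job.

Problem (3) can be solved in exponential time in each environment.

- In (M), enumerate the selected set, the machine assignments and the orders.
- In (F), enumerate the selected set and its completion order. Solve a linear program for the completion times and the work done between consecutive completions.
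- In (C), enumerate the selected set, its completion times, and the amounts sent between consecutive completions. By König's edge-colouring theorem, an interval can carry given amounts exactly when no port load exceeds its length.

Now consider (M) with a fixed number $m$ of machines. Fix an integer $Q$ and put $\delta=1/Q$. In phase $k$, let $D=\lambda\tau_k$ and let $n$ be the number of tasks in $R_k$. Round all finite processing times down to multiples of $\delta D/n$.

A *labelling* either rejects each job, or gives it a label $\ell_j\in\{1,\dots,Q\}$ and assigns its tasks to machines. It is *feasible* if, on every machine and for every $\ell$, the jobs with label at most $\ell$ have rounded load at most $\ell\delta D$.

We find a feasible labelling that minimizes (3) with $c_j$ replaced by $\tilde c_j=(\ell_j-1)\delta D$. A dynamic program does this task by task. Its state consists of the current job's label and the $mQ$ rounded loads, so there are at most $(Q+1)(nQ+1)^{mQ}$ states per task.

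Every plan of length at most $D$ gives a feasible labelling $\ell_j=\lceil c_j/(\delta D)\rceil$, and this labelling has $\tilde c_j\le c_j$. The value we find is therefore at most the minimum of (3). The proof of Lemma 5 then gives
$$\sum_jw_j(\tau_{f_j}+\tilde c_j)\le\sum_jw_jG_j .$$

Run the tasks in label order with their true processing times. This gives a plan with $c_j\le\tilde c_j+2\delta D$ and length at most $(1+\delta)D$. Start it at time $(1+\delta)\tau_k$. The phases do not overlap, and since $\lambda\le2$,
$$C_j\le(1+5\delta)(\tau_{f_j}+\tilde c_j).$$
Taking $\delta\le\varepsilon/5$ completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

We now dispense with selecting batches. We repeatedly solve the linear relaxation of MUWP and record, for each job, how much it has been rejected so far. This quantity bounds the job's completion time up to a constant factor.

### 5.1 Accumulated rejection

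For $t>0$, let $K_t$ be the set of vectors $y$, with one coordinate $y_j\in[0,1]$ per job, that satisfy the following constraints.

- **Environment (F).** We require $y_j=0$ if $t<r_j$. Also $(p_xy_{j(x)})_x\in t\mathcal P$, where $j(x)$ is the job containing task $x$.
- **Concurrent clusters.** Let $q_j$ be the length of the longest task of $j$. Let $p_{ij}$ be the total length of its tasks in cluster $i$, which has $m_i$ machines. We require $y_j=0$ if $t<r_j+q_j$, and $\sum_jp_{ij}y_j\le m_it$ for every $i$.
- **Coflows.** Let $p_{vj}$ be the number of units of $j$ at port $v$. We require $y_j=0$ if $t<r_j$, and $\sum_jp_{vj}y_j\le t$ for every $v$.

In each case, $K_t$ is known at time $t$, grows with $t$, and contains the indicator vector of $\{j:s_j\le t\}$. In (F), the last claim follows by averaging the optimal schedule's rate vectors over $[0,t]$ and using downward closure.

Fix $\delta>0$ and let $t_h=(1+\delta)^h$ for integers $h\ge0$. Set $y(t)=0$ for $t<1$. On $[t_h,t_{h+1})$, let $y(t)$ be a fixed maximizer of $\sum_jw_jy_j$ over $K_{t_h}$. These linear programs include jobs that our algorithm has already completed, so $y$ does not depend on our schedule. Define
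$$L_j(t)=\int_0^t(1-y_j(\theta))\,d\theta,\qquad Y_j(t)=t-L_j(t),\qquad \Lambda_j=L_j(\infty).$$
Both $L_j$ and $Y_j$ are nonnegative and nondecreasing. Also $\Lambda_j\ge\max(1,r_j)$.

**Lemma 6.** $\sum_jw_j\Lambda_j\le(1+\delta)\,\mathrm{OPT}$.

*Proof.* For $t\in[t_h,t_{h+1})$, optimality of $y(t)$ gives
$$\sum_jw_j(1-y_j(t))\le w\{j:s_j>t_h\}\le w\{j:(1+\delta)s_j>t\}.$$
The resulting inequality also holds for $t<1$, because every $s_j\ge1$. Now integrate over $t$. ∎

It therefore suffices to construct online schedules with $C_j\le\rho\Lambda_j$ for every job, where $\rho$ is the claimed constant. The number of linear programs solved is polynomial in the input size and $1/\delta$.

We use two facts. First, monotonicity of $Y_k$ and $L_k$ gives, for all $t,z\ge0$,
$$L_k(t)\le\Lambda\quad\Longrightarrow\quad Y_k(z)\ge(\min(t,z)-\Lambda)_+ . \tag{5}$$
Second, integrating the capacity constraint of a cluster $i$ or a port $v$ gives
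$$\sum_kp_{ik}Y_k(z)\le\frac{m_iz^2}{2},\qquad\sum_kp_{vk}Y_k(z)\le\frac{z^2}{2}. \tag{6}$$

### 5.2 Part (a): environment (F)

**Algorithm.** During $[t_h,t_{h+1})$, process each unfinished task $x$ at rate $p_xy_{j(x)}(t_h)/t_h$. This rate vector lies in $\mathcal P$ and uses only released jobs.

**Claim.** $C_j\le e\Lambda_j$.

*Proof.* Job $j$ is complete by time $T$ if $\int_0^Ty_j(t)\,dt/t\ge1$. Put $\Lambda=\Lambda_j$ and $g(t)=\min(1/\Lambda,1/t)$. Then
$$\int_0^{e\Lambda}\frac{y_j(t)}t\,dt\ \ge\ \int_0^{e\Lambda}g(t)\,dt-\int_0^{e\Lambda}(1-y_j(t))g(t)\,dt\ \ge\ 2-\frac{L_j(e\Lambda)}{\Lambda}\ \ge\ 1 .\qquad∎$$

### 5.3 Part (b): concurrent open shop and clusters

**Algorithm.** The tasks of job $j$ become *available* at time $r_j+q_j$. Whenever a machine is free at time $t$ and its cluster has an available unstarted task, it starts such a task whose job has the smallest $L_j(t)$. Tasks are never interrupted.

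**Claim.** A task of job $j$ in a cluster of $m$ machines completes by time $(5-1/m)\Lambda_j$.

Concurrent open shop is the case $m=1$, which gives the factor $4$.

*Proof.* Measure time in units of $\Lambda_j$, so that $\Lambda_j=1$. Inequalities (5) and (6) are invariant under this change of units. Let the task have length $p$ and start time $T$. Since $y_j=0$ before $r_j+q_j$, we have
$$p\le r_j+q_j\le1 .$$
If $T\le3$, we are done, so assume $T>3$. The task is available and waiting throughout $[1,T)$. Hence all $m$ machines are busy during this interval.

Consider any task in the cluster that starts at a time $S<T$, and let $k$ be its job. Then $L_k(S)\le1$. This is trivial for $S\le1$. For $S>1$, the priority rule gives $L_k(S)\le L_j(S)\le1$. There are two consequences.

- The task has length at most $1$, because $q_k\le r_k+q_k=L_k(r_k+q_k)\le L_k(S)$.
- By (5), we have $Y_k(2)\ge\min(S,2)-1$.

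We now bound from below the sum of $(\text{task length})\cdot Y_k(2)$ over the tasks of the cluster. By (6), this sum is at most $2m$.

Fix a machine. The task running on it at time $2$ has some length $p'\le1$, so it starts at a time $1+a$ with $0\le a\le1$. It contributes at least $ap'$.

The subsequent tasks on this machine that start before $T$ all have $Y_k(2)\ge1$. Their total length is at least $T-1-a-p'$. The machine therefore contributes at least
$$ap'+T-1-a-p'=T-2+(1-a)(1-p')\ge T-2 .$$

Our own task has not been counted, and it contributes at least $p$ because $Y_j(2)\ge1$. Thus $m(T-2)+p\le2m$, and
$$T+p\le4+(1-1/m)p\le5-1/m .\qquad∎$$

### 5.4 Part (c): coflows

**Algorithm.** At each integer time $t$, scan the unsent units of released jobs in nondecreasing order of $L_j(t)$. Break ties by job index and then by port pair. Accept a unit if both its ports are still free. Send the accepted units in slot $[t,t+1)$.

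The functions $L_j$ are piecewise linear with polynomially many pieces, so their order changes polynomially many times. The matching changes only when this order changes, a job is released, or a job's demand for a port pair is exhausted. The schedule can thus be computed in polynomial time even when demands are encoded in binary.

**Claim.** $C_j\le(3+\sqrt6)\Lambda_j$.

*Proof.* Put
$$\Lambda=\Lambda_j,\qquad d=\sqrt{2/3}\,\Lambda,\qquad z=\Lambda+d,\qquad g(t)=(\min(t,z)-\Lambda)_+ .$$
Let a last unit of $j$ use ports $v,v'$ in slot $[T,T+1)$, so that $C_j=T+1$. If $T<z$, then $C_j<2\Lambda+1\le3\Lambda$. Assume therefore that $T\ge z$.

In each slot $t=r_j,\dots,T-1$, this unit was blocked by a transmitted unit at $v$ or $v'$. The blocking unit belongs to a job $k$ with $L_k(t)\le L_j(t)\le\Lambda$. By (5), $Y_k(z)\ge g(t)$.

The blocking units of different slots are distinct. Our own unit uses both ports and has $Y_j(z)\ge g(T)$. Adding (6) for $v$ and $v'$ gives
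$$z^2\ge\sum_{t=r_j}^{T-1}g(t)+2g(T).$$

The function $g$ is nondecreasing, vanishes on $[0,r_j]$, and satisfies $g(T+1)=g(T)$. Hence
$$z^2\ge\sum_{t=1}^{T+1}g(t)\ge\int_0^{T+1}g(t)\,dt=\frac{d^2}2+d\,(C_j-z).$$
Rearranging,
$$C_j\le3\Lambda+\frac{3d}2+\frac{\Lambda^2}d=(3+\sqrt6)\Lambda .\qquad∎$$

The three claims, together with Lemma 6 for $\delta=\varepsilon/6$, prove Theorem 3.

## 6. Remaining gaps

We do not claim that these ratios are optimal. In environment (M), the single-machine lower bounds apply: $2$ for deterministic algorithms [10] and $e/(e-1)$ for randomized ones [11]. In polynomial time, a ratio below $2$ for concurrent open shop would imply P = NP, even offline [12]. For coflows with release times, the best offline approximation I know of is $3.17$ [14].

Theorem 2 relies on Lemma 4, so it does not cover every problem treated in [2]. In particular, we make no claim about precedence constraints or the traveling repairperson problem.
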